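\documentclass{article}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\wG}{\widetilde G}
\let\vf=\varphi
\let\gm=\gamma
\let\sg=\sigma
\let\Gm=\Gamma
\let\Dl=\Delta
\let\Ld=\Lambda

\begin{document}

\title{Multiplicative Graphs and Uniquely Colourable Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A colouring of either of two graphs induces a colouring of their categorical product. In 1985 Duffus, Sands and Woodrow conjectured that a product of two uniquely $n$-colourable graphs has no other $n$-colourings. Their conjecture implies that $K_n$ is multiplicative, that is, a product maps homomorphically to $K_n$ only if one of its factors does. The counterexamples to Hedetniemi's conjecture therefore refute it for all $n\ge4$. We prove the remaining case $n=3$. We also show that a graph is multiplicative whenever it is covered, in a way that preserves 4-cycles, by a hyperbolic bipartite graph with the Helly property. This contains the theorems of El-Zahar and Sauer, Tardif, Wrochna, and Tardif and Wrochna on the triangle, circular cliques, square-free graphs and graphs with few squares. It also gives multiplicative graphs, such as certain quadrangulations of surfaces, that admit no homomorphism to any graph in those families.
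\end{abstract}

\section{Introduction}

A homomorphism from a graph $G$ to a graph $K$ assigns a vertex of $K$ to each vertex of $G$ so that adjacent vertices receive adjacent images. We write $G\to K$ if there is one. The $n$-colourings of $G$ are the homomorphisms to the clique $K_n$. The categorical product $G\times H$ has vertex set $V(G)\times V(H)$, and two pairs are adjacent if they are adjacent in both coordinates. Composing a homomorphism from $G$ or $H$ with a projection gives a homomorphism from $G\times H$, which is said to be \emph{induced} by that factor. Two old questions ask for a converse. If the product has a homomorphism to $K$, must one of the factors have one? And when is every homomorphism from the product induced by a factor?

A graph $K$ is \emph{multiplicative} if $G\times H\to K$ always implies $G\to K$ or $H\to K$. Hedetniemi conjectured that all cliques are multiplicative. This was disproved by Shitov \cite{Shitov}, and after a series of improvements ending with Wrochna \cite{WrochnaSmall} and Tardif \cite{Tardif23} it is known that $K_n$ is not multiplicative for any $n\ge4$. Positive results are scarce, see the survey by Zhu \cite{Zhu}. El-Zahar and Sauer \cite{ES} proved that $K_3$ is multiplicative. H\"aggkvist et al.\ \cite{HHMN} extended this to all cycles, and Tardif \cite{Tardif05} to the circular cliques $K_{p/q}$ with $p/q<4$. Wrochna \cite{WrochnaSF} proved that all square-free graphs, those without 4-cycles, are multiplicative. Tardif and Wrochna \cite{TW} added the graphs in which every edge lies in at most one 4-cycle, and the third powers of graphs of girth more than 12. We refer to these as the \emph{classical families}. Further examples are obtained from them by taking inverse odd powers \cite{Tardif05,WrochnaInv}; such an example maps to the graph it comes from.

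The second question was raised by Duffus, Sands and Woodrow \cite{DSW}. A graph is \emph{uniquely $n$-colourable} if it has chromatic number $n$ and all its $n$-colourings have the same colour classes. They proposed the following statements.
\begin{enumerate}[leftmargin=3.5em]
\item[$(A_n)$] If $G$ and $H$ are uniquely $n$-colourable, then every $n$-colouring of $G\times H$ is induced by $G$ or by $H$.
\item[$(B_n)$] If $G$ is uniquely $n$-colourable and $H$ is connected with $\chi(H)>n$, then $G\times H$ is uniquely $n$-colourable.
\end{enumerate}
They showed that $(A_n)$ implies $(B_n)$, and that $(B_n)$ implies the multiplicativity of $K_n$. Analogues for vector colourings were studied by Godsil et al.\ \cite{GRRSV}. Both statements are elementary for $n=2$, and by the results quoted above both are false for $n\ge4$. To our knowledge the case $n=3$ has remained open. We settle it.

\begin{theorem}\label{the:dsw}
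Statements $(A_3)$ and $(B_3)$ are true. Consequently, for $n\ge2$ each of $(A_n)$ and $(B_n)$ holds if and only if $n\le3$.
\end{theorem}

Our second result concerns the first question. The triangle is the quotient of the two-way infinite path by translations, and a square-free graph is a quotient of a tree. We show that only two properties of these covering graphs matter: hyperbolicity, and the Helly property of half-balls. Precise definitions are given in Section~\ref{sec:prelim}. Following \cite{TW}, call $K$ \emph{strongly multiplicative} if, for all connected graphs $G,H$ with odd cycles $C\subseteq G$ and $C'\subseteq H$,
\[
(G\times C')\cup(C\times H)\to K\quad\text{implies}\quad G\to K\ \text{ or }\ H\to K.
\]
A strongly multiplicative graph with an edge is multiplicative, because a component that does not map to it must contain an odd cycle.

\begin{theorem}\label{the:helly}
Every graph that has a hyperbolic Helly cover is strongly multiplicative.
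\end{theorem}

The hypothesis can often be checked locally. The \emph{link} of a vertex $x$ is the multigraph on the neighbours of $x$ that has one edge $yz$ for every 4-cycle containing the path $yxz$.

\begin{corollary}\label{cor:examples}
A connected graph with at least one edge is strongly multiplicative if it is
\begin{enumerate}[label=(\alph*)]
\item a graph in which no link has a cycle of length less than 5;
\item a quadrangulation of a closed surface of negative Euler characteristic, with minimum degree at least 4, in which every 4-cycle bounds a face;
\item the $k$-th power of a graph of girth more than $4k$, where $k$ is odd; or
\item a circular clique $K_{p/q}$ with $2<p/q<4$.
\end{enumerate}
\end{corollary}

The classical families correspond to item (a) with all links being matchings, item (c) with $k=3$, and item (d). Each of their members has a cover whose group is free. Theorem~\ref{the:helly} has no such restriction: we show that every torsion-free hyperbolic group with a subgroup of index 2 occurs for a non-bipartite graph. We also exhibit a graph as in item (b) that has no homomorphism to any member of the classical families.

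The proofs start as in \cite{WrochnaSF,TW}. A homomorphism from a product is lifted to the cover, and a parity argument going back to \cite{ES} selects one of the two factors, say $G$. The difficulty is then to produce a homomorphism from $G$, and the earlier arguments for this step use the fact that the cover is close to a tree. We proceed differently. Hyperbolicity gives a map from $G$ that expands only short odd distances. After $G$ is replaced by a graph of large girth, the Helly property removes this expansion one vertex at a time. For three colours we use averaging instead, which retains enough information to recover the original colouring of the product.

Theorem~\ref{the:helly} is a sufficient condition, and we do not characterize all multiplicative graphs. However, neither of its two assumptions can be dropped, see the end of Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

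\textbf{Graphs.}
Graphs have no loops or parallel edges, and they are finite, except for covering graphs, which are locally finite. The distance in a graph is denoted by $d$. The cycle $C_m$ has vertex set $\ZZ_m$, and $P$ is the two-way infinite path on $\ZZ$. For odd $k$, the \emph{$k$-th power} of a graph joins the ends of all its walks of length $k$. The circular clique $K_{p/q}$ has vertex set $\ZZ_p$, with $i$ adjacent to $i+q,i+q+1,\dots,i+p-q$.

\textbf{Half-balls.}
Let $T$ be a connected bipartite graph with at least one edge. Its two colour classes are called \emph{sides}. For an integer $r\ge0$ the \emph{half-ball}
\[
B(s,r)=\{c\in V(T): d(s,c)\le r,\ d(s,c)\equiv r\pmod 2\}
\]
consists of the ends of the walks of length $r$ from $s$. It lies in one side. Two half-balls $B(s,r)$ and $B(s',r')$ in the same side meet if and only if $d(s,s')\le r+r'$. We say that $T$ is \emph{bi-Helly} if every finite family of pairwise intersecting half-balls has a common vertex. The finite bi-Helly graphs are the absolute retracts of bipartite graphs \cite{BDS}.

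\textbf{Hyperbolicity.}
A connected graph is \emph{hyperbolic} if there is $\delta\ge0$ such that all vertices $p,q,r,s$ satisfy
\begin{equation}\label{eq:four}
d(p,q)+d(r,s)\le\max\{d(p,r)+d(q,s),\ d(p,s)+d(q,r)\}+2\delta.
\end{equation}
Trees are hyperbolic, and the property is invariant under quasi-isometries \cite{BH}. A group is hyperbolic if its Cayley graph for a finite generating set is.

\textbf{Covers.}
If a group $\Gm$ acts on a graph $T$, the quotient $T/\Gm$ has the orbits as vertices, two orbits being adjacent if they contain adjacent vertices.

\begin{definition}\label{def:cover}
A \emph{cover} of a graph $K$ with at least one edge is a pair $(T,\Gm)$, where $T$ is a connected locally finite bipartite graph and $\Gm$ is a group of automorphisms of $T$, such that $K\cong T/\Gm$ and
\[
d(x,\gm x)\notin\{0,1,2,4\}\qquad\text{for all }x\in V(T),\ \gm\in\Gm\setminus\{1\}.
\]
It is a \emph{hyperbolic Helly cover} if $T$ is hyperbolic and bi-Helly.
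\end{definition}

The projection $T\to K$ of a cover is bijective on neighbourhoods, so a walk in $K$ has a unique lift from any preimage of its first vertex. Closed walks of length 4 lift to closed walks. Coverings with this property were studied by Matsushita \cite{Matsushita} and used in \cite{TW}. An element of $\Gm$ is \emph{odd} if it exchanges the sides of $T$, and \emph{even} otherwise. For example, $(P,3\ZZ)$ is a hyperbolic Helly cover of $K_3$.

For a connected graph $G$ we denote by $\wG$ its universal covering tree, with a root $o$, and by $\Ld$ its group of deck transformations, with identity $e$. This group acts freely and $\wG/\Ld=G$. We write $|x|$ for $d(o,x)$ modulo 2 and put $|a|=|ao|$ for $a\in\Ld$, so that $|ax|=|a|+|x|$. If $G$ is not bipartite, some $a\in\Ld$ has $|a|=1$. A map $\psi:V(\wG)\to V(T)$ is \emph{equivariant} if there is a group homomorphism $\sg:\Ld\to\Gm$ such that $\psi(ax)=\sg(a)\psi(x)$ for all $a$ and $x$. An equivariant graph homomorphism $\wG\to T$ descends to a homomorphism $G\to K$.

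\section{Outline of the proof}

Until the end of Section~\ref{sec:three} we fix a graph $K$ with a hyperbolic Helly cover $(T,\Gm)$. The proof of Theorem~\ref{the:helly} uses two external results. The first one is the sparse incomparability lemma.

\begin{theorem}[\cite{NR,FV}]\label{the:sparse}
If $G\not\to K$, then for every $L$ there is a graph $G'$ of girth more than $L$ such that $G'\to G$ and $G'\not\to K$.
\end{theorem}

Since $\Gm$ acts on $T$ freely and with finitely many orbits, it is a hyperbolic group quasi-isometric to $T$. The second result is a standard fact about such groups.

\begin{theorem}[{\cite[Corollary III.$\Gm$.3.10]{BH}}]\label{the:hyp}
Let $w\in\Gm$ have infinite order. Then
\begin{enumerate}[label=(\arabic*)]
\item for each $q\in V(T)$, the sequence $d(q,w^nq)/n$ has a positive limit;
\item the subgroup $\langle w\rangle$ has finite index in the centralizer of $w$.
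\end{enumerate}
\end{theorem}

The argument has three steps. In Section~\ref{sec:lifting} we lift a homomorphism $G\times C_m\to K$ to $T$, and define what it means for it to \emph{lean} to $G$. We show that a homomorphism from a product of two odd cycles leans to one of them. In Section~\ref{sec:straight} we introduce $L$-good maps from $\wG$ to $T$ and prove that such a map can be turned into a homomorphism. In Section~\ref{sec:mult} we obtain an $L$-good map from every homomorphism that leans to $G$, which proves Theorem~\ref{the:helly}. Theorem~\ref{the:dsw} is proved in Section~\ref{sec:three}, and the covers needed for Corollary~\ref{cor:examples} are constructed in Section~\ref{sec:examples}.

\section{Lifting homomorphisms}\label{sec:lifting}

We begin with the structure of $\Gm$. The first part of the next proof adapts the usual fixed point argument for Helly graphs, see \cite{Quilliot}.

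\begin{lemma}\label{lem:centralizer}
The group $\Gm$ is torsion-free, and the centralizer of every element other than $1$ is infinite cyclic.
\end{lemma}

\begin{proof}
Let $\gm\in\Gm$ have finite order. Among the finite nonempty $\gm$-invariant sets of vertices choose a set $S$ of least diameter $D$. If $D\le2$, then $\gm=1$ by Definition~\ref{def:cover}. Suppose that $D\ge3$. Let $S'$ be the set of vertices at distance at most $D-1$ from every vertex of $S$. Let $S''$ be the set of vertices of $S'$ at distance at most $D-1$ from every vertex of $S'$. The set $S''$ is finite and $\gm$-invariant, and its diameter is less than $D$. We obtain a contradiction by showing that it is nonempty.

Fix $s\in S$. For $y\in S\cup S'$ choose $r(y)\in\{D-2,D-1\}$ so that $B(y,r(y))$ lies in the side of $s$. If $y\in S'$, this half-ball contains $s$. If $y\in S$ and $y'\in S\cup S'$, then
\[
d(y,y')\le D\le 2D-3\le r(y)+r(y')+1,
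\]
and so $d(y,y')\le r(y)+r(y')$ by parity. Thus the half-balls meet pairwise. A common vertex of all of them belongs to $S''$.

The second assertion follows from Theorem~\ref{the:hyp}(2), because a torsion-free group with an infinite cyclic subgroup of finite index is infinite cyclic.
\end{proof}

\subsection{The lift}

Let $G$ be connected and not bipartite, let $m\ge3$ be odd, and let $\vf:G\times C_m\to K$ be a homomorphism. The product $\wG\times P$ has two components, one of which is
\[
X=\{(x,j): j\equiv|x|\pmod2\}.
\]
The group $\Dl=\{(a,n)\in\Ld\times\ZZ: n\equiv|a|\pmod2\}$ acts on $X$ by
\[
(a,n)(x,j)=(ax,j+nm).
\]
Composing the projection $X\to G\times C_m$ with $\vf$ gives a homomorphism $\vf':X\to K$ that is constant on the orbits of $\Dl$.

\begin{lemma}[\textbf{Lifting}]\label{lem:lift}
There are a graph homomorphism $\Phi:X\to T$ that projects to $\vf'$, and a group homomorphism $\rho:\Dl\to\Gm$, such that
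\[
\Phi(ax,j+nm)=\rho(a,n)\Phi(x,j)
\]
for all $(a,n)\in\Dl$ and $(x,j)\in X$. The element $\rho(a,n)$ is odd if and only if $n$ is odd.
\end{lemma}

\begin{proof}
To construct $\Phi$ it suffices to check that the image of every closed walk in $X$ lifts to a closed walk in $T$. Replacing one inner vertex of a walk by another common neighbour of its predecessor and successor does not change the end of the lift, since closed walks of length 4 lift to closed walks.

In a tree, such replacements turn any closed walk into one that alternates along a single edge. Indeed, as long as the walk has a vertex at distance at least 2 from its starting point, take a farthest one and replace it by its grandparent. When none is left, replace all the vertices at distance 1 by the same one. We apply this to each of the two coordinates of a closed walk in $X$. The result alternates along an edge of $X$, and so its image lifts to a closed walk.

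For $g\in\Dl$ the map $\Phi\circ g$ is another lift of $\vf'$. As $X$ is connected, it equals $\rho(g)\circ\Phi$ for a unique $\rho(g)\in\Gm$, and uniqueness makes $\rho$ a homomorphism. Finally, $(a,n)$ exchanges the sides of $X$ exactly when $n$ is odd.
\end{proof}

\subsection{Choosing a factor}

Put $v=\rho(e,2)$. This is an even element that commutes with all of $\rho(\Dl)$.

\begin{definition}\label{def:lean}
The homomorphism $\vf$ \emph{leans to $G$} if $v$ is not the square of an odd element of $\Gm$.
\end{definition}

The element $v$ can be read from any edge $xy$ of $G$. Consider the closed walk
\[
\vf(x,0),\ \vf(y,1),\ \vf(x,2),\ \vf(y,3),\ \dots,\ \vf(x,0)
\]
of length $2m$. The vertex $x$ has a preimage $\tilde x$ in $\wG$ with $|\tilde x|=0$, and the lift of this walk from $\Phi(\tilde x,0)$ ends at $v\Phi(\tilde x,0)$. Starting the lift elsewhere replaces $v$ by a conjugate. Therefore Definition~\ref{def:lean} does not depend on the choices made. Moreover, for an odd cycle $C\subseteq G$, the homomorphism $\vf$ leans to $G$ if and only if its restriction to $C\times C_m$ leans to $C$. Leaning to the second factor of a product is defined by exchanging the factors.

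\begin{lemma}[\textbf{Parity}]\label{lem:parity}
If $\ell$ and $m$ are odd, every homomorphism $C_\ell\times C_m\to K$ leans to at least one of the factors.
\end{lemma}

\begin{proof}
Here $\wG=P$ and $\Ld=\ZZ$, and the construction is symmetric in the two factors. Let $u=\rho(2,0)$, $v=\rho(0,2)$ and $z=\rho(1,1)$. These elements commute, $z$ is odd, and $z^2=uv$. Suppose that $u=s^2$ and $v=t^2$ for some odd $s,t\in\Gm$.

By Lemma~\ref{lem:centralizer}, $u\ne1$ and the centralizer of $u$ is cyclic. It contains $s$ and $z$, so these two elements commute. In the same way $t$ commutes with $z$. Hence $s,t,z$ lie in the centralizer of $z$, an infinite cyclic group $\langle g\rangle$. Write $s=g^i$, $t=g^j$ and $z=g^k$. All three elements are odd, so $i,j,k$ are odd. But $z^2=uv$ gives $k=i+j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:root}
If $\vf$ leans to $G$, then $v=w^2$ for an even element $w\in\Gm$ that commutes with all of $\rho(\Dl)$. The formula
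\begin{equation}\label{eq:sigma}
\sg(a)=w^{-n}\rho(a,n),\qquad n\equiv|a|\pmod 2,
\end{equation}
defines a homomorphism $\sg:\Ld\to\Gm$, and $\sg(a)$ is odd if and only if $|a|=1$.
\end{lemma}

\begin{proof}
If $v=1$, take $w=1$. Otherwise the centralizer of $v$ is a cyclic group $\langle g\rangle$ containing $\rho(\Dl)$. As $G$ is not bipartite, $\rho(\Dl)$ contains an odd element, so $g$ is odd. Since $v$ is even, $v=g^{2j}$ for some $j$. Then $w=g^j$ is even by Definition~\ref{def:lean}.

Replacing $n$ by $n+2$ multiplies the right side of \eqref{eq:sigma} by $w^{-2}v=1$, so $\sg$ is well defined. It is a homomorphism because $w$ commutes with $\rho(\Dl)$, and the last assertion holds because $w$ is even.
\end{proof}

\section{Straightening equivariant maps}\label{sec:straight}

In this section $G$ is any connected graph with at least one edge.

\begin{definition}\label{def:good}
Let $L\ge1$ be odd. An equivariant map $\psi:V(\wG)\to V(T)$ is \emph{$L$-good} if for all $x,y\in V(\wG)$
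\begin{enumerate}[label=(\roman*)]
\item\label{g:parity} $d(\psi(x),\psi(y))\equiv d(x,y)\pmod2$;
\item\label{g:even} $d(\psi(x),\psi(y))\le2$ whenever $d(x,y)=2$;
\item\label{g:odd} $d(\psi(x),\psi(y))\le L$ whenever $d(x,y)$ is odd and at most $L$.
\end{enumerate}
\end{definition}

By \ref{g:even} and the triangle inequality, an $L$-good map does not increase any even distance. A 1-good map is a homomorphism.

\begin{lemma}[\textbf{Straightening}]\label{lem:straight}
Let $L\ge3$ be odd and let $G$ have girth more than $L$. If there is an $L$-good map on $\wG$, then there is an $(L-2)$-good map.
\end{lemma}

\begin{proof}
We modify an $L$-good map $\psi$ on one orbit of $\Ld$ at a time, keeping it $L$-good. Let $x$ represent the orbit to be modified. Consider the half-balls
\begin{align*}
&B(\psi(y),2)&&\text{for all $y$ with }d(x,y)=2,\\
&B(\psi(y),L-2)&&\text{for all $y$ with }d(x,y)\text{ odd and at most }L-2.
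\end{align*}
This family is finite and nonempty, and by \ref{g:parity} all its members lie in the side of $\psi(x)$. We check that the members corresponding to two vertices $y,y'$ meet.
\begin{itemize}
\item If both are of the first kind, then $d(y,y')$ is even and at most 4. Hence $d(\psi(y),\psi(y'))\le 2+2$.
\item If both are of the second kind, then $d(y,y')$ is even and at most $2L-4$. Hence $d(\psi(y),\psi(y'))\le(L-2)+(L-2)$.
\item If they are of different kinds, then $d(y,y')$ is odd and at most $L$. Hence $d(\psi(y),\psi(y'))\le 2+(L-2)$ by \ref{g:odd}.
\end{itemize}
As $T$ is bi-Helly, the half-balls have a common vertex $c$. Redefine $\psi(ax)=\sg(a)c$ for all $a\in\Ld$. The new map is equivariant and satisfies \ref{g:parity}.

By the assumption on the girth, no other vertex of the orbit of $x$ is within distance $L$ of $x$. So the values of $\psi$ at the vertices $y\neq x$ with $d(x,y)\le L$ have not changed. By the choice of $c$, property \ref{g:even} holds for the pairs containing $x$, and
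\begin{equation}\label{eq:improved}
d(\psi(x),\psi(y))\le L-2\qquad\text{if $d(x,y)$ is odd and at most $L-2$.}
\end{equation}
If $d(x,y)=L$, let $y'$ be the vertex of the path from $x$ to $y$ at distance $L-2$ from $x$. Then $d(\psi(x),\psi(y))\le(L-2)+d(\psi(y'),\psi(y))\le L$. By equivariance the same holds for the other vertices of the orbit, and so the new map is $L$-good.

Do this for every orbit. Each pair of vertices at odd distance at most $L-2$ satisfies \eqref{eq:improved} after the last step that modifies one of them. The final map is therefore $(L-2)$-good.
\end{proof}

\begin{proposition}\label{pro:good}
If there is an $L$-good map on $\wG$ for some $L$, then $G\to K$.
\end{proposition}

\begin{proof}
Suppose that $G\not\to K$, and let $G'$ be given by Theorem~\ref{the:sparse}. Passing to a component, we may assume that $G'$ is connected. It has an edge, since $G'\not\to K$. The homomorphism $G'\to G$ lifts to a homomorphism $f:\wG'\to\wG$ that is equivariant with respect to a homomorphism of the deck groups. The map $f$ preserves the parity of distances and does not increase them, so the composition of an $L$-good map with $f$ is $L$-good. Repeated application of Lemma~\ref{lem:straight} gives a 1-good map on $\wG'$. Thus $G'\to K$, a contradiction.
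\end{proof}

\section{The multiplicativity of $K$}\label{sec:mult}

\begin{proposition}\label{pro:lean}
Let $G$ be connected and not bipartite, and let $m$ be odd. If some homomorphism $\vf:G\times C_m\to K$ leans to $G$, then $G\to K$.
\end{proposition}

\begin{proof}
Take $\Phi,\rho,w,\sg$ from Lemmas~\ref{lem:lift} and~\ref{lem:root}, and define
\[
\psi(x)=w^{-n}\Phi(x,nm),\qquad n\equiv|x|\pmod2.
\]
This does not depend on $n$, because $\Phi(x,(n+2)m)=w^2\Phi(x,nm)$. For $a\in\Ld$ and $n'\equiv|a|\pmod 2$ we have
\[
\psi(ax)=w^{-n-n'}\Phi(ax,nm+n'm)=w^{-n-n'}\rho(a,n')\Phi(x,nm)=\sg(a)\psi(x),
\]
so $\psi$ is equivariant. As $w$ is even, $\psi$ satisfies Definition~\ref{def:good}\ref{g:parity}.

Let $x,y\in V(\wG)$, let $n\equiv|x|$, and let $j\equiv d(x,y)\pmod2$. The vertices $(x,nm)$ and $(y,(n+j)m)$ are joined in $X$ by a walk of length $\max\{d(x,y),|j|m\}$. Their images under $\Phi$ are $w^n\psi(x)$ and $w^{n+j}\psi(y)$. Therefore
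\begin{equation}\label{eq:estimate}
d(\psi(x),w^j\psi(y))\le\max\{d(x,y),\,|j|m\}.
\end{equation}
For $j=0$ this gives Definition~\ref{def:good}\ref{g:even}. By Proposition~\ref{pro:good} it remains to verify \ref{g:odd} for some $L$. There are two cases.

\smallskip\noindent
\textsc{Case 1.} $w=1$.

\smallskip
Inequality \eqref{eq:estimate} with $j=1$ shows that $\psi$ is $m$-good.

\smallskip\noindent
\textsc{Case 2.} $w\ne1$.

\smallskip
By Lemma~\ref{lem:centralizer}, $w$ has infinite order. For $q\in V(T)$ let $\ell_q(n)=d(q,w^nq)$. Theorem~\ref{the:hyp}(1) implies that $\ell_q(2N)-\ell_q(N)$ tends to infinity with $N$. The image of $\psi$ consists of finitely many orbits of $\sg(\Ld)$. This group commutes with $w$, so the function $\ell_q$ depends only on the orbit of $q$. Hence there is an odd $N>0$ such that
\[
\ell_q(2N)\ge\ell_q(N)+2\delta\qquad\text{for all $q$ in the image of $\psi$.}
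\]
For such a $q$ and any $p$, apply \eqref{eq:four} with $r=w^Nq$ and $s=w^{-N}q$. We have $d(r,s)=\ell_q(2N)$ and $d(q,r)=d(q,s)=\ell_q(N)$, and so
\[
d(p,q)\le\max\{d(p,w^Nq),\ d(p,w^{-N}q)\}.
\]
Now let $d(x,y)$ be odd, and put $p=\psi(x)$ and $q=\psi(y)$. By \eqref{eq:estimate} with $j=\pm N$ we obtain $d(\psi(x),\psi(y))\le\max\{d(x,y),Nm\}$. Thus $\psi$ is $Nm$-good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:helly}]
Let $\vf$ be a homomorphism from $(G\times C')\cup(C\times H)$ to $K$. By Lemma~\ref{lem:parity} its restriction to $C\times C'$ leans to one of the factors, and by symmetry we may assume that it leans to $C$. Then its restriction to $G\times C'$ leans to $G$, and $G\to K$ by Proposition~\ref{pro:lean}.
\end{proof}

\section{Three colours}\label{sec:three}

Now let $K=K_3$ with vertex set $\ZZ_3$, and let $T=P$ and $\Gm=3\ZZ$, written additively. A 3-colouring $c$ of $G$ orients its edges: $xy$ is directed from $x$ to $y$ if $c(y)=c(x)+1$. The role of directed cycles of this orientation in recolouring is well known, see \cite{CHJ}.

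\begin{lemma}\label{lem:strong}
If $G$ is uniquely 3-colourable, the orientation given by any 3-colouring $c$ of $G$ is strongly connected.
\end{lemma}

\begin{proof}
The graph $G$ is connected, as otherwise the colours of one component could be permuted so as to change the colour classes. Suppose that the orientation is not strongly connected. Then there is a nonempty proper subset $S$ of $V(G)$ such that all the edges between $S$ and its complement are directed out of $S$. Subtracting 1 from the colours in $S$ gives a proper colouring $c'$, whose orientation is obtained by reversing exactly these edges. By uniqueness, $c'$ is $c$ followed by a permutation of $\ZZ_3$, and a permutation reverses either all edges or none. So every edge has exactly one end in $S$. Then $G$ is bipartite, a contradiction.
\end{proof}

\begin{proposition}\label{pro:induced}
Let $G$ be uniquely 3-colourable, let $H$ be a connected graph with an odd cycle $C_m$, and let $\vf$ be a 3-colouring of $G\times H$. If the restriction of $\vf$ to $G\times C_m$ leans to $G$, then $\vf$ is induced by $G$.
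\end{proposition}

\begin{proof}
Apply Lemmas~\ref{lem:lift} and~\ref{lem:root} to the restriction. Then $\Phi$ takes integer values, $\Phi(x,j+2m)=\Phi(x,j)+2w$, and $\sg(a)=\rho(a,n)-nw$ is a multiple of 3 congruent to $|a|$ modulo 2. For a fixed $x$, the function $\Phi(x,j)-wj/m$ has period $2m$ in $j$. Let
\[
F(x)=\frac1m\sum_j\Big(\Phi(x,j)-\frac{wj}m\Big),
\]
where $j$ runs over the $m$ residues modulo $2m$ with $j\equiv|x|\pmod2$. By Lemma~\ref{lem:lift}, $F(ax)=F(x)+\sg(a)$ for all $a\in\Ld$. If $x$ and $y$ are adjacent in $\wG$, then
\begin{equation}\label{eq:average}
F(y)-F(x)=\frac1{2m}\sum_j\ \sum_{\varepsilon=\pm1}\big(\Phi(y,j+\varepsilon)-\Phi(x,j)\big),
\end{equation}
with the same range of $j$. Each of the $2m$ terms is $1$ or $-1$, so $|F(y)-F(x)|\le1$.

\smallskip\noindent
\textsc{Claim 1.} There is a homomorphism $f:\wG\to P$ such that $f(ax)=f(x)+\sg(a)$ for all $a\in\Ld$.

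\begin{proof}[Proof of Claim 1]
We round $F$, as in Minty's characterization of colourability \cite{Minty}. Let $f(x)$ be the largest integer that does not exceed $F(x)$ and is congruent to $|x|$ modulo 2. The required identity holds because $\sg(a)\equiv|a|\pmod2$. If $x$ and $y$ are adjacent, then $f(x)-1\le F(y)$ and $f(x)-1\equiv|y|\pmod2$. Hence $f(y)\ge f(x)-1$, and symmetrically $f(x)\ge f(y)-1$. Since $f(x)$ and $f(y)$ have different parities, they differ by exactly 1.
\end{proof}

Reducing $f$ modulo 3 gives a 3-colouring of $G$. We orient $G$ by this colouring.

\smallskip\noindent
\textsc{Claim 2.} If an edge of $G$ is directed from $x$ to $y$, then $\vf(y,h')=\vf(x,h)+1$ for all adjacent $h,h'\in V(C_m)$.

\begin{proof}[Proof of Claim 2]
By Lemma~\ref{lem:strong} the edge lies on a directed cycle, of length $\ell$ say. This cycle lifts to a walk in $\wG$ from some vertex $z$ to $az$, where $a\in\Ld$. The value of $f$ increases by 1 at each step of the walk, so $\sg(a)=\ell$. Therefore $F(az)-F(z)=\ell$, and $F$ must also increase by 1 at each step. For each of these steps all the terms in \eqref{eq:average} are then equal to 1. As $m$ is odd, the values of $j$ in \eqref{eq:average} represent all the vertices of $C_m$. Reducing modulo 3 proves the claim.
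\end{proof}

Every vertex $x$ of $G$ has an out-neighbour $y$. By Claim 2,
\[
\vf(x,h)=\vf(y,h+1)-1=\vf(x,h+2)\qquad\text{for all }h\in\ZZ_m.
\]
Since $m$ is odd, $\vf(x,h)$ takes the same value $c(x)$ for all $h\in V(C_m)$. Every vertex also has an in-neighbour, so by Claim 2 both colours $c(x)+1$ and $c(x)-1$ occur among the values of $c$ on the neighbours of $x$.

Finally, let $h$ be any vertex of $H$ with $\vf(\cdot,h)=c$, and let $h'$ be adjacent to $h$. Then $\vf(x,h')$ differs from $c(y)$ for every neighbour $y$ of $x$, which forces $\vf(x,h')=c(x)$. As $H$ is connected, $\vf(x,h)=c(x)$ for all $x$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:dsw}]
In both $(A_3)$ and $(B_3)$ the graphs $G$ and $H$ are connected and contain odd cycles $C$ and $C'$. Let $\vf$ be a 3-colouring of $G\times H$. By Lemma~\ref{lem:parity}, either its restriction to $G\times C'$ leans to $G$, or its restriction to $C\times H$ leans to $H$.

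If both graphs are uniquely 3-colourable, Proposition~\ref{pro:induced} applies in either case. This proves $(A_3)$. If $\chi(H)>3$, the second case is excluded by Proposition~\ref{pro:lean}. So every 3-colouring of $G\times H$ is induced by $G$, and all of them have the same colour classes. The product is 3-colourable and contains the non-bipartite graph $C\times C'$. This proves $(B_3)$.
\end{proof}

\section{Graphs with hyperbolic Helly covers}\label{sec:examples}

\subsection{A local criterion}

For a connected graph $K$ with an edge, let $\Sigma(K)$ be the complex obtained by attaching a square along every 4-cycle. Its vertex links are the links defined in the introduction.

\begin{lemma}\label{lem:links}
Suppose that no link of $K$ has a cycle of length less than 4. Let $T$ be the 1-skeleton of the universal cover of $\Sigma(K)$, and let $\Gm=\pi_1(\Sigma(K))$. Then $(T,\Gm)$ is a cover of $K$ and $T$ is bi-Helly.
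\end{lemma}

\begin{proof}
By Gromov's link condition \cite[Chapter II.5]{BH}, the universal cover is a CAT(0) square complex. Hence $T$ is a median graph \cite{Chepoi}: it is bipartite, and for any three vertices there is a unique vertex, their median, that lies on a shortest path between each two of them. The graph $K$ has no closed walks of length 1, and its closed walks of length 2 and 4 are null-homotopic in $\Sigma(K)$. So $(T,\Gm)$ is a cover.

Let $c,s$ be vertices of $T$ with $d(c,s)\ge2$. If two neighbours $y,z$ of $c$ are closer to $s$ than $c$ is, then the median of $y,z,s$ is a common neighbour of $y$ and $z$ at distance $d(c,s)-2$ from $s$. In particular $y$ and $z$ are adjacent in the link of $c$. Links have no triangles, so $c$ has at most two neighbours closer to $s$. In all cases, some vertex at distance $d(c,s)-2$ from $s$ is adjacent to all of them.

Now let the half-balls $B(s_i,r_i)$, $1\le i\le t$, meet pairwise, where $t\ge2$. By induction on $t$, those with $i\ge2$ have a common vertex. Choose such a vertex $c$ as close to $s_1$ as possible, and suppose that $c\notin B(s_1,r_1)$. By parity, $d(c,s_1)\ge r_1+2$. Let $c'$ be the vertex given by the previous paragraph for $s=s_1$, and let $i\ge2$. If $d(c,s_i)\le r_i-2$, then $c'\in B(s_i,r_i)$. Otherwise $d(c,s_i)=r_i$, and
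\[
d(s_1,s_i)\le r_1+r_i<d(c,s_1)+d(c,s_i).
\]
So the median of $c,s_1,s_i$ is not $c$, and some neighbour of $c$ is closer to both $s_1$ and $s_i$. This neighbour is adjacent to $c'$, and again $c'\in B(s_i,r_i)$. This contradicts the choice of $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In each case we find a hyperbolic Helly cover.

(a) Take the cover of Lemma~\ref{lem:links}. Give every square the metric of a regular hyperbolic quadrilateral with angles $2\pi/5$. Every cycle in a link then has length at least $2\pi$, so the universal cover of $\Sigma(K)$ is CAT($-1$) \cite[Chapter II.5]{BH}. Its 1-skeleton $T$ is quasi-isometric to it, and is therefore hyperbolic.

(b) Here $\Sigma(K)$ is the surface, and the links are cycles of length at least 4. Lemma~\ref{lem:links} applies, and $T$ is quasi-isometric to the hyperbolic plane.

(c) Let $K$ be the $k$-th power of $K_0$, let $T_0$ be the universal covering tree of $K_0$ with deck group $\Gm$, and let $T$ be the $k$-th power of $T_0$. Then $T/\Gm=K$. An element $\gm\ne1$ moves every vertex by more than $4k$ in $T_0$, and so by more than 4 in $T$. The half-ball of radius $r$ in $T$ is the half-ball of radius $kr$ in $T_0$. The tree $T_0$ is bi-Helly, by the last two paragraphs of the proof of Lemma~\ref{lem:links}, and hence so is $T$. Also, $T$ is quasi-isometric to $T_0$.

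(d) Put $s=p-2q$, so that $0<s<p/2$. Let $T$ have the vertices $(x,\varepsilon)\in\ZZ\times\ZZ_2$ with $x\equiv\varepsilon p\pmod2$, and join $(x,\varepsilon)$ to $(y,\varepsilon+1)$ if $|x-y|\le s$. Let $\Gm$ be generated by $\gm(x,\varepsilon)=(x+p,\varepsilon+1)$. The map $(x,\varepsilon)\mapsto(x+\varepsilon p)/2\bmod p$ identifies $T/\Gm$ with $K_{p/q}$. For $n\ne0$, the element $\gm^n$ moves every vertex by a distance that exceeds $2|n|$ and is congruent to $n$ modulo 2. So $(T,\Gm)$ is a cover. Half-balls are intervals in one side, and $T$ is quasi-isometric to a line.
\end{proof}

\subsection{Beyond free groups}

For a member of the classical families, the group of the cover just constructed is free. This is clear in items (c) and (d). If every edge lies in at most one 4-cycle, it holds because $\Sigma(K)$ collapses to a graph.

\begin{proposition}\label{pro:new}
There is a strongly multiplicative graph that has no homomorphism to any member of the classical families.
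\end{proposition}

\begin{proof}
Let $S$ be the surface obtained from a hexagon by identifying its sides according to the word $aabbcc$. Its Euler characteristic is $-1$. Cut the hexagon along a long diagonal into two quadrilaterals, and subdivide each of them into a $t\times t$ grid, where $t$ is odd and large. We obtain a quadrangulation $K$ of $S$ with one vertex of degree 8 and all the others of degree 4, in which every 4-cycle bounds a face. By Corollary~\ref{cor:examples}(b) it is strongly multiplicative.

Suppose that $K\to K'$, where $K'$ has a cover $(T',\Gm')$ with $\Gm'$ free. Lifting the images of closed walks gives a homomorphism $\pi_1(S)\to\Gm'$ that sends closed walks of odd length to odd elements. There is also a homomorphism $\Gm'\to\ZZ$ that sends odd elements to odd integers: map the odd free generators to 1 and the even ones to 0. The composition $\theta$ sends the closed walk $abc$, of length $3t$, to an odd integer. But $2\theta(abc)=\theta(a^2b^2c^2)=0$, a contradiction.
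\end{proof}

Parity obstructions of this kind are familiar from the theory of 4-chromatic quadrangulations, see \cite{MS}. The next construction yields many more groups.

\begin{proposition}\label{pro:groups}
Let $\Gm$ be a torsion-free hyperbolic group with a surjective homomorphism $\nu:\Gm\to\ZZ_2$. Then there is a non-bipartite strongly multiplicative graph with a hyperbolic Helly cover $(T,\Gm)$ whose odd elements are those with $\nu(\gm)=1$.
\end{proposition}

\begin{proof}
In a Cayley graph of $\Gm$, the translation lengths $\lim d(x,\gm^nx)/n$ of the elements $\gm\ne1$ are bounded below by a positive constant \cite[Theorem III.$\Gm$.3.17]{BH}. Subdivide all the edges equally to obtain a graph $Y$ in which these lengths are at least 5.

By \cite{Lang,CCGHO}, the Helly hull $Z$ of $Y$ is a locally finite graph whose balls have the Helly property, it contains $Y$ isometrically, all its vertices are within bounded distance of $Y$, and the action of $\Gm$ extends to it. So $Z$ is hyperbolic and has finitely many orbits. Each $\gm\ne1$ moves every vertex of $Z$ by at least its translation length, hence by at least 5.

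Let $T$ have vertex set $V(Z)\times\ZZ_2$, with $(x,\varepsilon)$ adjacent to $(y,\varepsilon+1)$ if $d(x,y)\le1$. Its half-balls are copies of balls of $Z$, so $T$ is bi-Helly, and it is quasi-isometric to $Z$. Let $\Gm$ act by $\gm(x,\varepsilon)=(\gm x,\varepsilon+\nu(\gm))$. Then $(T,\Gm)$ is a hyperbolic Helly cover of the finite graph $T/\Gm$, which is not bipartite because $\Gm$ has odd elements. Theorem~\ref{the:helly} completes the proof.
\end{proof}

Finally, both assumptions of Theorem~\ref{the:helly} are needed. The 3-dimensional cube with the antipodal map is a cover of $K_4$. It is finite, hence hyperbolic, but $K_4$ is not multiplicative \cite{Tardif23}. For the other assumption, let $K'$ be a connected graph of girth at least 5 and chromatic number at least 4. The graph $K_3\times K'$ is not multiplicative, since neither $K_3$ nor $K'$ maps to it. It is covered by a component of the product of the two universal covering trees, the group consisting of the pairs of deck transformations of equal parity. This component is bi-Helly, because its half-balls are products of half-balls.

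\end{document}
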